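# Diffusive and subdiffusive propagation of Coulomb-bound electron-hole pairs in semiconductors with anticorrelated disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long-time motion of a locally excited electron-hole pair is determined for a two-band chain with equal masses, Coulomb attraction and anticorrelated disorder. For narrow bands and almost every interaction strength, matching upper and lower bounds give the exact growth exponents of the center-of-mass moments. The pair stays bound while its width $R$ grows without limit. The growth is diffusive, $R^2=T^{1+o(1)}$, if the disorder width is below $2/7$ of the on-site attraction. It is subdiffusive, $R^2=T^{1/2+o(1)}$, between this value and the full attraction. The second law remains a lower bound for arbitrary hopping and disorder.

**Introduction.** Interaction can carry two particles through a disordered chain much farther than either would travel alone [1]. An optically excited electron-hole pair is a natural system in which to look for this effect [2]. Thomas *et al.* [3] found numerically that the center of mass (COM) of such a pair spreads much farther for anticorrelated than for correlated disorder. They fitted their traces with a finite saturation width $R_\infty$. They left open both the origin of the difference and whether the pair is localized.

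For particles in the same random potential, which is the correlated case, localization has been proved at strong disorder for finite-range interactions [4]. Opposite potentials behave differently, because Yang's extended $\eta$-pairing state survives in them [5]. In disordered Hubbard chains the associated symmetry has been linked to subdiffusion through numerics and effective spin models [6].

The closest rigorous transport results concern one particle in a chain with independent, bounded, positive coefficients. Li, Wang and Zhang [7] obtained non-matching power-law bounds for random conductances. For mosaic potentials, Nakano and Xia [8] proved the exact exponent $(2q-1)/3$ for the $q$-th moment, and a deterministic lower bound $(q-1)/2$.

Here exact exponents are derived for the full two-particle Hamiltonian of Ref. [3], with no truncation of the Coulomb tail or of the relative motion. The effective coefficients are then nonlocal, correlated and of indefinite sign. Beyond a threshold in the disorder they are also unbounded, and the exponent changes.

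**Model.** The chain is infinite, and $\hbar$ and the lattice constant are set to one. Both bands have hopping $J>0$. The site energies are $\epsilon^{e,h}_x=\Delta/2\pm V_x$, with $V_x$ independent and uniform on $[-W/2,W/2]$. The regularized attraction of Ref. [3] is
$$-\frac{5u}{|r|+5}=w_r-u,\qquad w_r=\frac{u|r|}{|r|+5},$$
where $u>0$ is proportional to the parameter $U$ used there.

Energies are measured from $\Delta-u$, and the pair amplitude is written $p_{xy}=(-1)^y\psi(x,y)$. The pair Hamiltonian becomes
$$(K\psi)(x,y)=(V_x-V_y+w_{x-y})\psi(x,y)-J\sum_\pm[\psi(x\pm1,y)-\psi(x,y\pm1)].\tag{1}$$
Its disorder term is denoted by $\mathcal V$, and $K_0=K-\mathcal V$. For every realization, $\psi(x,y)=\delta_{xy}$ solves $K\psi=0$. This is the $\eta$-pairing state.

**Equation of Motion.** Let $e_x=|x,x\rangle$, and let $a_x,s_x=(|x,x+1\rangle\mp|x+1,x\rangle)/\sqrt2$. In linear response, a pulse with smooth spectrum $f$ acting at the origin leaves the state $\psi_t=e^{-itK}f(K)e_0$.

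Write $\psi=\sum n_xe_x+\sum j_xa_x+b$. The remainder $b$ lies in the span of the $s_x$ and of the $|x,y\rangle$ with $|x-y|\ge2$. These basis vectors are called sites, and $|b|$ refers to the coefficients in this basis. Let $P$ project on their span, and put
$$K'=PKP,\qquad \mathcal Cj=PK\sum j_xa_x,\qquad g=\sqrt2J.$$
Since $Ke_x=g(a_x-a_{x-1})$, the vector $\psi_z=(K-z)^{-1}e_0$ obeys
$$g(j_x-j_{x-1})=zn_x+\delta_{x0},\tag{2a}$$
$$g(n_{x+1}-n_x)=(w_1-z)j_x+(\mathcal C^*b)_x,\tag{2b}$$
$$(K'-z)b=-\mathcal Cj.\tag{2c}$$
Thus $j$ plays the role of a current and $n$ that of a voltage. For constant current, $\mathcal C\mathbf 1=\sum(V_x-V_{x+1})s_x$.

**Choice of Parameters.** Since $w_2=2u/7$, two regimes are distinguished:

- **(a)** $0<W<2u/7$. All diagonal entries of $K'$ are positive.
- **(b)** $2u/7<W<u$. A stretched pair can be resonant with the $\eta$-pairing state.

In both, $V_x-V_y+w_{x-y}\ge(u-W)/2$ beyond some separation $r_*$. There, any solution of $(K-z)\psi=0$ with small $|z|$ satisfies
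$$|\psi(x,y)|\le CJ\max_{\text{neighbors}}|\psi|.\tag{3}$$

Constants $c,C$ may depend on the fixed parameters and, in almost sure statements, on the realization. Those used to decide how small $J$ must be are independent of $J$ and locally uniform in $u$.

**Observables.** The time-averaged COM moments and the pair size are
$$M_q(T)=\frac2T\int_0^\infty e^{-2t/T}\sum_{x,y}|x+y|^q|\psi_t|^2\,dt,\qquad \rho(t)^2=\frac12\sum_{x,y}(x-y)^2|\psi_t|^2.$$
The time average of the quantity $R^2$ of Ref. [3] is $M_2/2$.

**Theorem 1.** *Fix $W$ and a compact interval of values of $u$ within regime (a) or within regime (b). There is $J_0>0$ such that, for each $0<J<J_0$ and almost every $u$ in the interval, some $\delta>0$ has the following property. If $f$ is supported in $(-\delta,\delta)$ and $f(0)\ne0$, then almost surely $\sup_t\rho(t)<\infty$ and, for all $q\ge2$,*
$$\lim_{T\to\infty}\frac{\log M_q(T)}{\log T}=\begin{cases}(2q-1)/3&\text{in (a)},\\ (q-1)/2&\text{in (b)}.\end{cases}$$
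*The lower bounds hold for every smooth $f$ with $f(0)\neq0$, including Gaussian pulses.*

One step of the proof needs no restriction on $J$ or $W$.

**Proposition 2.** *For every $J>0$, every bounded sequence $V$ and almost every $u$, one has $M_q(T)\ge T^{(q-1)/2-o(1)}$ whenever $q\ge2$ and $f(0)\ne0$.*

The pair size is treated first. Let $\Pi$ be the spectral projection of $K$ on $[-\delta,\delta]$, and $\chi_r$ the indicator of $|x-y|\ge r$. For $r\ge r_*$, Eq. (1) gives
$$\tfrac12(u-W)\|\chi_r\Pi\|\le\delta\|\chi_r\Pi\|+4J\|\chi_{r-1}\Pi\|.$$
For small $\delta$ and $J$ these norms decay exponentially in $r$, so $\rho$ is bounded.

For the COM, put $\eta=1/T$ and
$$I_q(s)=\eta\int_{-s}^s\sum_{x,y}(1+|x+y|)^q|\psi_{E+i\eta}|^2\,dE.$$
For sufficiently small $\delta'>0$,
$$cI_q(\delta')-C\le M_q\le CI_q(2\delta)+C,\tag{4}$$
where only the second inequality uses the support of $f$.

Indeed, Plancherel's theorem expresses $M_q$ through $f(K)\psi_{E+i\eta}$. Smooth functions of $K$ are bounded in polynomially weighted norms, by their Fourier representation and the ballistic bound. For $|E|>2\delta$, all derivatives of $f/(\cdot-z)$ are $O(1/|E|)$, which gives the upper bound. For the lower bound, choose a smooth $\tilde f$ with $\tilde ff=1$ near zero. Then $(1-\tilde ff)(K)\psi_z$ is bounded in the weighted norm for $|E|\le\delta'$.

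The Combes–Thomas bound [9] is also used. It states that the resolvent kernel of any restriction of $K$, at $\operatorname{Im}z=\eta\le1$, is at most $C\eta^{-1}e^{-c\eta\,\mathrm{dist}}$. In particular, the region $|x|+|y|>T^2$ is negligible.

**Absence of Saturation.** Let $G(z)=\langle e_0,\psi_z\rangle$. At $z=i\eta$ this is bounded and analytic in $\operatorname{Im}u\le0$. Its average over real $u$ with weight $1/[\pi(1+u^2)]$ therefore equals its value at $u=-i$. This is the familiar device of spectral averaging [10].

At $u=-i$, the imaginary part of $\langle\psi_z,(K-z)\psi_z\rangle$ gives
$$\operatorname{Im}n_0\ge\eta\|n\|^2+\tfrac16(\|j\|^2+\|b\|^2).$$
By (2b), $\|\nabla n\|^2\le C|n_0|$. Hence $|n_0|^2\le2\|n\|\|\nabla n\|\le C\eta^{-1/2}|n_0|$.

It follows that $\sum_mm^{-2}2^{-m/2}\operatorname{Im}G(i2^{-m})$ has a finite average over $u$. Since $s\operatorname{Im}G(is)$ increases with $s$, for almost every $u$ and all small $s$,
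$$\operatorname{Im}G(is)\le Cs^{-1/2}\log^2(1/s).\tag{5}$$
By Fubini's theorem, for almost every $u$ this holds almost surely. Using $\eta\|\psi_z\|^2=\operatorname{Im}G(z)$ and the semigroup property of the Poisson kernel,
$$\eta\int_{-s}^s\|\psi_{E+i\eta}\|^2dE\le Cs^{1/2}\log^2(1/s),\qquad \eta\le s\le\tfrac14.\tag{6}$$

Summing (2a) gives the sum rule $\sum n_x=-1/z$. For $|E|\le\eta$, Eq. (5) implies $\|\psi_z\|^2\le CT^{3/2}\log^2T$. The points $|x|\le X=T^{1/2}/\log^3T$ thus contribute only $o(T)$ to the sum rule. Consequently
$$cT\le\sum_{|x|>X}|n_x|\le CX^{(1-q)/2}\Big(\sum|x|^q|n_x|^2\Big)^{1/2}.$$
Integration over $|E|\le\eta$ gives $I_q\ge cX^{q-1}$. This proves Proposition 2 and the lower bound in (b).

**Finite-Length Scaling.** Put $\nu=1$ in (a) and $\nu=1/2$ in (b). For real $E\ne0$ let $k=|E|^{1/2}$. Slice $x$ consists of the lattice points whose coordinates add up to $2x$ or $2x+1$. Define
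$$\mathcal N_x=\max\Big(|n_x|,\ |j_x|/k,\ \sup_{\text{slice }x}|b|\Big).$$

Given $\varepsilon>0$, the block $[0,N)$ is called *good* if
$$\max_{[0,N)}\mathcal N\le\tfrac12\max_{[-3N,4N)}\mathcal N$$
for every bounded $\psi$ solving $(K-z)\psi=0$ on the slices $[-3N,4N)$. This is required for all $|z-E|\le|E|^{\nu+1/2+\varepsilon}$ and all values of $V$ outside $[-3N,4N)$. Translated blocks are treated likewise. Goodness is then a finite-range dependent event.

**Proposition 3.** *For each $\varepsilon>0$ there are lengths $N(E)\le|E|^{-\nu-\varepsilon}$, with $N(E)\le E^{-1/2-\varepsilon}$ for $E>0$, such that a block is good with probability tending to one as $E\to0$.*

The proof occupies the next three sections. The upper bounds follow from it in three steps.

*Barriers.* A Bernoulli sequence with fixed dependence range, whose marginals tend to one, dominates an independent sequence whose marginals also tend to one [11]. Let $m=\lceil10\log T\rceil$. There is thus $\delta_\varepsilon>0$ such that, for $|E|\le\delta_\varepsilon$, a given run of $6m+1$ blocks is entirely good with probability at least $T^{-\varepsilon/2}$. A stretch of $T^\varepsilon$ blocks lacks such a run with probability at most $\exp(-cT^{\varepsilon/2}/\log T)$.

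Define $E_*$ by $E_*^{\nu+1/2+\varepsilon}=4/T$. By Borel–Cantelli, almost surely for large integer $T$, every stretch within distance $T^2$ of the origin contains a good run. This holds simultaneously for all $E\in T^{-1}\mathbb Z$ with $E_*\le|E|\le\delta_\varepsilon$. The discs in the definition of goodness cover the intermediate energies and times.

At the center of a run that avoids the origin, $\mathcal N$ is at most $2^{-m}\le T^{-6}$ times its maximum on the run. Passing from $\mathcal N$ to $|\psi|$ costs at most $CT^{1/2}$. By Combes–Thomas, the supremum of $|\psi_z|$ beyond a slice is at most $CT^2$ times its supremum on that slice. Each run therefore reduces the supremum by at least a factor $e$, and
$$|\psi_z(x,y)|\le CT\exp\Big[-\frac{|x+y|}{CT^\varepsilon N(E)}\Big]\tag{7}$$
for $|x|+|y|\le T^2$, $|\operatorname{Re}z-E|\le2\eta$ and $\eta/2\le\operatorname{Im}z\le\eta$.

*Lowest energies.* The function $\log|\psi_z(x,y)|$ is subharmonic and at most $\log2T$ in $\operatorname{Im}z>\eta/2$. Seen from $E+i\eta$ with $|E|\le E_*$, the segment $[E_*,2E_*]+i\eta/2$ has harmonic measure at least $c\eta/E_*$. On this segment (7) holds with $N\le E_*^{-1/2-\varepsilon}$. Hence exponential decay extends to $|E|\le E_*$, with decay length
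$$T^{1+O(\varepsilon)}E_*^{1/2}=T^{O(\varepsilon)}E_*^{-\nu}.$$

*Summation.* By (6), a dyadic shell $|E|\asymp s$ contributes at most $T^{O(\varepsilon)}s^{1/2-\nu q}$ to $I_q$. The interval $|E|\le E_*$ obeys the same bound with $s=E_*$.

Fix $2\delta\le\delta_{1/10}$. For smaller $\varepsilon$, the remaining energies $\delta_\varepsilon\le|E|\le2\delta$ contribute $O(T^{q/5})$, by (7) with $\varepsilon=1/10$. This is negligible for $q\ge2$. Altogether
$$M_q\le T^{(2\nu q-1)/(2\nu+1)+O(\varepsilon)},$$
which gives both upper bounds.

Goodness will be checked with the following deterministic lemma. Since $\varepsilon$ is arbitrary, losses $k^{O(\varepsilon)}$ are harmless.

**Lemma 4.** *Let $\theta\le1\le M$, and let $A_i\in SL_2(\mathbb R)$, $0\le i<m$, satisfy $\sum\|A_i-1\|\le M$. Suppose a nonzero real solution of $Y_{i+1}=A_iY_i$ obeys*
$$|Y_i|\le M|Y_{i'}|\quad(i\le i'),\qquad |Y_0|\le\theta|Y_{i_1}|,\qquad |Y_{i_2}|\le\theta|Y_m|.$$
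*If $|\Psi_i|\le1$ and all partial sums of $\Psi_{i+1}-A_i\Psi_i$ have norm at most $\theta$, then $|\Psi_i|\le16M^4\theta$ for $i_1\le i\le i_2$.*

*Proof.* Subtract the partial sums from $\Psi$. The new sequence is bounded by 2, and its errors have total norm at most $M\theta$. Decompose it parallel and perpendicular to $Y_i$.

The Wronskian with $Y_i$ changes only through the errors, so $|\Psi_i^\perp|\le3M^2\theta$ for $i\ge i_1$. In the moving frame $A_i$ is triangular. Its parallel entry is $|Y_{i+1}|/|Y_i|$, and its off-diagonal entry is at most $3\|A_i-1\|$. Summing the recursion for $\Psi_i^\parallel/|Y_i|$ backward from $m$ gives
$$|\Psi_i^\parallel|\le2M\theta+M(9M^3\theta+M\theta),\qquad i_1\le i\le i_2.$$
Adding the two components and the subtracted sum proves the claim. ∎

**Nonresonant Disorder.** In regime (a), the Neumann series of $(K'-z)^{-1}$ in the hopping converges for small $J$ and $z$. Eliminating $b$ gives
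$$g(n_{x+1}-n_x)=\sum_y\mathsf r_{xy}(z)j_y,\qquad\mathsf r(z)=w_1-z-\mathcal C^*(K'-z)^{-1}\mathcal C.$$
This kernel is symmetric and decays exponentially. For a solution on $[-3N,4N)$ with $\mathcal N\le1$, the elimination is valid on $[-2N,3N]$ up to $O(e^{-cN})$, and $|b|\le Ck$ there. Changing $V$ outside the window has an equally small effect.

Define the resistances
$$r_x=\sum_y\mathsf r_{xy}(0)=w_1-(V_x-V_{x+1})^2/w_1+O(J).\tag{8}$$
They are *quasilocal*: they are bounded and stationary, and changing $V$ outside $[x-s,x+s]$ changes $r_x$ by at most $Ce^{-cs}$. The remainder in (8) satisfies this bound with a prefactor $O(J)$.

The mean $\bar r=w_1-W^2/(6w_1)+O(J)$ is positive, because $W<12w_1/7$. Sums of $(V_x-V_{x+1})^2$ have variance $4\mathbb EV_0^4>0$ per term. Hence, for small $J$, sums of $r_x/\bar r$ have a positive variance $\varsigma^2$ per term.

*Local equations.* Put $\varphi_x=\sum_{y<x\le y'}\mathsf r_{yy'}(j_{y'}-j_y)$. Symmetry gives
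$$\varphi_{x+1}-\varphi_x=\sum_y\mathsf r_{xy}(j_y-j_x),$$
and (2a) gives $\varphi_x=O(k^2)$. Let $\kappa=k\sqrt{\bar r}/g$ and $\Psi_x=(n_x-\varphi_x/g,\ \bar rj_x/(g\kappa))$. Then
$$\Psi_{x+1}=\begin{pmatrix}1&0\\ \pm\kappa&1\end{pmatrix}\begin{pmatrix}1&\kappa r_x/\bar r\\0&1\end{pmatrix}\Psi_x+O\big(k^3+|z-E|/k\big),\tag{9}$$
where the sign is that of $E$.

Correlations are removed by Gordin's decomposition [12]. Let $\mathcal F_x$ be generated by the $V_y$ with $y\le x$, and let $\mathsf P_x=\mathbb E(\cdot|\mathcal F_x)-\mathbb E(\cdot|\mathcal F_{x-1})$. A quasilocal sequence satisfies $|\mathsf P_x\xi_y|\le Ce^{-c|x-y|}$. Therefore
$$\xi_x=\mathbb E\xi+m_x+\chi_{x+1}-\chi_x,\tag{10}$$
with $m_x=\sum_y\mathsf P_x\xi_y$ and $\chi_x=\sum_{y<x\le y'}(\mathsf P_{y'}\xi_y-\mathsf P_y\xi_{y'})$. Both sequences are quasilocal, and $m_x$ is a martingale difference. For $\xi=r/\bar r$ one has $\mathbb Em_x^2=\varsigma^2$.

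*Good blocks for $E>0$.* Take $N=\lfloor k^{-1-\varepsilon}\rfloor$ and replace $r_x/\bar r$ by 1 in (9). By (10), Azuma's inequality and summation by parts, the errors have partial sums at most $k^{1/3}$ with probability tending to one. The resulting constant matrix has an eigenvalue $1+\kappa+O(k^2)$. Lemma 4, with its eigenvector and $M=Ck^{-\varepsilon}$, shows that the block is good.

*Growth for $E<0$.* Let $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\mathsf N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Multiplying $\Psi_x$ by $e^{-\kappa\chi_x\mathsf N}$ removes $\chi$ from the first order of the logarithm of the matrix in (9). The second-order coefficient is traceless and quasilocal. Applying (10) to it, a further change of variables $1+O(k^2)$ brings the matrix, up to $O(k^3)$, to
$$A_x=\exp[\kappa(\Omega+m_x\mathsf N)+\kappa^2(\mathsf B+m_x')].$$
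Here $\mathsf B$ is constant and traceless, and $m'_x$ is a bounded traceless martingale difference.

For a unit vector $v$ and a small matrix $S$,
$$\log|e^Sv|=\langle v,Sv\rangle+\tfrac12\big(|Sv|^2+\langle v,S^2v\rangle\big)-\langle v,Sv\rangle^2+O(\|S\|^3).$$
Let $Y_{x+1}=A_xY_x$ start from a deterministic vector, and put $v=Y_x/|Y_x|$. Up to martingale differences of size $O(k)$ and errors $O(k^3)$, the increment of $\log|Y_x|$ is
$$\kappa^2\big[\langle v,\mathsf Bv\rangle+m_x^2(\tfrac12v_2^2-v_1^2v_2^2)\big].$$
Since $v$ moves by $O(k)$ per step, (10) and summation by parts replace $m_x^2$ by $\varsigma^2$. The bracket is then a trigonometric polynomial in the angle of $v$, with mean $\varsigma^2/8$.

The angle changes by $-\kappa$, plus a martingale difference of size $O(k)$, plus $O(k^2)$. Expanding a primitive of the mean-zero part of the bracket shows that this part telescopes, up to martingale differences and $O(k^3)$ per step. Thus
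$$\log\frac{|Y_{x+l}|}{|Y_x|}=\frac{\varsigma^2\kappa^2l}{8}+\mathcal M_l+O(k+k^3l),\tag{11}$$
where $\mathcal M$ is a martingale with increments $O(k)$. This is a correlated version of the Pastur–Figotin formula [13].

*Good blocks for $E<0$.* Group the steps in sets of $\lfloor k^{-2}\rfloor$, and let $N$ comprise $\lfloor k^{-\varepsilon}\rfloor$ groups. Azuma's inequality and (11) give three properties, with probability tending to one:

- All products within a group have norm at most $k^{-\varepsilon}$.
- $|Y|$ grows by $\exp(ck^{-\varepsilon})$ across each of $[-2N,-N]$ and $[2N,3N]$.
- Between group endpoints, $|Y|$ never drops by more than a factor $k^{-C\varepsilon}$.

For the last, a drop by $e^t$ between two given endpoints has probability at most $Ce^{-ct}$, and there are $O(k^{-2\varepsilon})$ pairs.

Lemma 4 applies to the grouped matrices with $M=k^{-C\varepsilon}$. If $|z-E|\le k^{3+C'\varepsilon}$, the total error is at most $k^{(C'-3)\varepsilon}$. For large $C'$ and small $\varepsilon$, this gives $\Psi=o(1)$ throughout $[0,N]$. Proposition 3 is proved in regime (a).

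*Lower bound.* Let $\operatorname{Re}z\in[-2T^{-2/3},-T^{-2/3}]$ and $\operatorname{Im}z=\eta$. Let $E$ be the nearest point of a grid of spacing $\asymp\eta$, so that $|z-E|\le Ck^3$. Put $N=\lfloor k^{-2+\varepsilon}\rfloor$.

By (11), all products of the $A_x$ within $[-2N,2N]$, and hence their inverses, are bounded by a constant. By (10), every sum of $r_x/\bar r$ over $l\ge k^{-1/2}$ consecutive points of this interval exceeds $l/2$. The failure probabilities are smaller than any power of $k$. Almost surely, both properties therefore hold for all grid energies at large $T$.

For $\psi_z$ let $S(l)=\max_{|x|\le l}(|n_x|+|j_x|/k)$ and $S_1=S(1)$. The source in (2a) forces $S_1\ge c/k$. It contributes only $O(e^{-c|x|})$ to $\varphi_x$. Except at the step containing the source, the error in (9) is thus at most $Ck^2S(|x|+\log^2T)$. Hence
$$S(l)\le CS_1+Ck^\varepsilon S(l+\log^2T),\qquad l\le2N.$$
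Since $S\le T^2$, a bounded number of iterations gives $S(3N/2)\le CS_1$. The accumulated error is then $O(k^\varepsilon S_1)$. On the side where $S_1$ is attained, it follows that $|\Psi_x|\ge cS_1$ up to distance $N$.

Take $l=\lfloor c_1/k\rfloor$ with $c_1$ small. On that side, Eq. (9) gives
$$|n_{x+l}-n_x|\ge cc_1|j_x|/k-Cc_1^2S_1.$$
Thus $|n_x|+|n_{x+l}|\ge c'S_1$, whichever component of $\Psi_x$ is large. Consequently $\sum|x|^q|n_x|^2\ge cN^{q+1}k^{-2}$. Integration over the energy interval, whose length is of order $k^2$, yields
$$I_q\ge c\eta N^{q+1}=T^{(2q-1)/3-O(\varepsilon)}.$$
This completes regime (a).

**Statistics of Resonances.** In regime (b), $K'$ has no gap. For an interval $B$ of $\ell$ points, let $P_B$ project on the sites in $B\times B$. On this subspace put $K'_B=P_BKP_B$ and $S=P_BK_0P_B\ge w_1/2$.

The operator $K'_B$ depends only on differences of the $V_x$. Write $\mathcal V=\sigma\hat{\mathcal V}$, where $\sigma=(\max_BV-\min_BV)/W$. Given the extreme values, the other $V_x$ are uniform between them. So $\sigma$ is independent of $\hat{\mathcal V}$, and its density is $\ell(\ell-1)\sigma^{\ell-2}(1-\sigma)\le\ell$. Now
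$$K'_B=S^{1/2}(1+\sigma D)S^{1/2},\qquad D=S^{-1/2}P_B\hat{\mathcal V}P_BS^{-1/2}.$$
For each of the at most $\ell^2$ eigenvalues $d$ of $D$, the condition $|1+\sigma d|\le s\le1/2$ confines $\sigma$ to an interval of length at most $4s$. This scaling argument, in the spirit of Ref. [14], proves
$$\mathbb P(\|K_B'^{-1}\|\ge t)\le C\ell^3/t.\tag{12}$$

Locality follows from a short multiscale argument of the standard type [15]. Put $\Lambda_L(x)=[x-L,x+L]^2$, $L_n=25^nL_0$ and $\beta_n=J^{(3/2)^n/2}$, with $L_0=4r_*+8$. Call $x$ *regular* at scale $L=L_n$ if every solution of $K'b=0$ on $\Lambda_{2L}(x)$ obeys
$$\max_{\Lambda_L(x)}|b|\le\beta_n\max_{\Lambda_{2L+1}(x)}|b|.$$

**Lemma 5.** *For small $J$, a point fails to be regular at scale $L_n$ with probability at most $\beta_n^{1/4}$.*

*Proof.* At scale $L_0$ it suffices that all diagonal entries exceed $J^{1/4}$ in modulus. This fails with probability $O(J^{1/4})$.

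For the induction, write $L=L_n$ and $\beta=\beta_n$. Consider the squares around $x$ of radii $l_i=(25+5i)L$, $1\le i\le5$. Suppose both corners $x\pm l_i$ are regular, with $i\le4$. Just outside square $i$, $|b|$ is then at most $\beta$ times its maximum on square $i+1$. Near the corners this is regularity. Elsewhere it follows from $L/2$ iterations of (3).

By (12), outside an event of probability $CL^4\beta^{1/2}$, the maximum on square $i$ is then at most $\beta^{1/2}$ times that on square $i+1$. Three such steps give $\beta^{3/2}=\beta_{n+1}$. The eight corner events are independent. The failure probability is therefore at most
$$6(2\beta^{1/4})^2+CL^4\beta^{1/2}\le\beta^{3/8},$$
for all $n$ if $J$ is small. ∎

Note that $\beta_n$ decays faster than any power of $L_n$.

Now let $\ell=L^{160}$. Remove $3L$ points at each end of $B$ to obtain $B^-$, and put $\alpha=\sum_{x\in B^-}a_x$. The resistance of $B$ is defined by
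$$\mathcal R_B=\langle\alpha,K\alpha\rangle-\langle P_BK\alpha,K_B'^{-1}P_BK\alpha\rangle.$$

**Lemma 6.** *For small $J$ and large $L$, one can write $\mathcal R_B=\tilde{\mathcal R}+\Xi$. Here $\tilde{\mathcal R}$ is exactly Cauchy distributed with half-width $\Gamma\ge\ell/L$, while $\mathbb E\Xi=0$ and $|\Xi|\le\ell^C$.*

*Proof.* The resistance is the stationary value of the quadratic form of $K$ on $\alpha+\operatorname{Ran}P_B$. Thus $\alpha$ may be replaced by $\tilde\alpha=\alpha-S^{-1}P_BK_0\alpha$, for which $P_BK_0\tilde\alpha=0$.

The map $\psi(x,y)\mapsto(-1)^{x+y}\psi(y,x)$ preserves $K_0$, $P_B$ and $\tilde\alpha$, and reverses $\mathcal V$. Hence $\langle\tilde\alpha,\mathcal V\tilde\alpha\rangle=0$. Also, $v=S^{-1/2}P_B\hat{\mathcal V}\tilde\alpha$ has an even spectral measure for $D$. With $\lambda=\sigma^{-2}$ and the nonrandom constant $\mathcal R_0=\langle\tilde\alpha,K_0\tilde\alpha\rangle$,
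$$\mathcal R_B-\mathcal R_0=-\sigma^2\langle v,(1+\sigma D)^{-1}v\rangle=\langle v,(D^2-\lambda)^{-1}v\rangle=:F(\lambda).$$
Here $\|v\|^2\le C\ell$, and the density $\mu$ of $\lambda$ has Lipschitz constant $C\ell^3$ on $\mathbb R$.

The roots of $F(\lambda)=t$ are eigenvalues of $D^2-vv^*/t$, and they carry the spectral weights $t^2/F'(\lambda)$ of $v$. The density of $\mathcal R_B-\mathcal R_0$ is consequently
$$p(t)=t^{-2}\,\mathbb E\langle v,\mu(D^2-vv^*/t)v\rangle.$$
A Lipschitz function of Hermitian matrices is Lipschitz in the Hilbert–Schmidt norm, with the same constant. So
$$|t^2p(t)-\Gamma/\pi|\le C\ell^5/|t|,\qquad\Gamma=\pi\,\mathbb E\langle v,\mu(D^2)v\rangle\le C\ell^2.$$
Once $\Gamma\ge1$ is known, all quantiles of this law differ by at most $\ell^C$ from those of a Cauchy law of half-width $\Gamma$. Couple the two laws by their quantiles, and absorb the mean difference into the Cauchy center. This gives the decomposition.

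It remains to bound $\Gamma$ from below. Let $s=\ell^{-5}$ and $m=\lceil20\log\ell/\log(1/J)\rceil$. On $I=[-m,m]$, require that $(V_0,V_1,V_2)$ be close to $(-w_2/2,w_2/4,w_2/2)$ and that all other values be close to zero. The tolerances are small and independent of $J$, and that for $V_0$ is twice the others. These values are allowed because $w_2<W$.

All diagonal entries of $K_I'$ then exceed $w_2/3$, except the one at $(0,2)$. The lowest eigenvalue is $V_0-V_2+w_2+O(J)$. It is 1-Lipschitz in $V_0$ and changes sign as $V_0$ varies. With probability at least $c_0^ms$, where $c_0$ is independent of $J$, the pattern occurs and this eigenvalue lies in $[-s/2,s/2]$.

Its normalized eigenvector $\phi$ decays as $(CJ)^{\rm dist}$ from $(0,2)$, so $\|K'\phi\|\le s$. First-order perturbation theory on the sites $s_0,s_1$ gives
$$\langle\phi,\mathcal C\mathbf 1\rangle=\frac{J}{\sqrt2\,w_1}(2V_1-V_0-V_2)+O(J^2)\ge cJ.$$

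Place $c\ell/m$ separated translates of $I$ inside $B^-$. Let $Q$ of them carry such a resonance, and let $\Phi$ be the sum of their eigenvectors. If $Q\ge1$, then $\lambda\le C$ and
$$\sigma\langle S^{1/2}\Phi,v\rangle=\langle\Phi,K\tilde\alpha\rangle\ge cQ-Cs\sqrt{Q\ell}\ge c'Q.$$
The factorization $D^2-\lambda=-\lambda(1-\sigma D)(1+\sigma D)$ gives
$$\|(D^2-\lambda+is)S^{1/2}\Phi\|\le Cs\sqrt Q.$$
By Cauchy–Schwarz,
$$\operatorname{Im}F(\lambda+is)=s\|(D^2-\lambda-is)^{-1}v\|^2\ge cQ/s.$$
Since $\mu$ is Lipschitz, the left side has expectation $\Gamma+O(\ell^4s\log(1/s))$. Therefore
$$\Gamma\ge c(\ell/m)c_0^m-o(1)\ge\ell^{1-C/\log(1/J)}.$$
For small $J$ this exceeds $\ell^{1-1/160}=\ell/L$. ∎

**Resonant Disorder.** Proposition 3 is now proved in regime (b) by comparison with Lloyd's chain with Cauchy disorder. Effective Cauchy disorder caused by side-coupled resonances is also known from flat-band lattices [16].

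Choose $L=L_n\asymp k^{-\varepsilon}$, and let $N\asymp L^{20}/k$ be a multiple of $\ell$. Assume $|z-E|\le k^2/\ell$ and $\mathcal N\le1$ on $[-3N,4N)$. Tile $[-2N,3N)$ by intervals $B_i$ of length $\ell$. Let $K'_x$ be the restriction of $K'$ to $\Lambda_{2L}(x)$, and put $\gamma_x=\|K_x'^{-1}\|$.

With probability tending to one:

1. Every $x\in[-2N,3N]$ is regular.
2. All $\|K_{B_i}'^{-1}\|$ are at most $k^{-2}$.
3. One has $\sum_x\gamma_x\le CNL^4$. The part of this sum within $6L$ of the ends of the $B_i$ is at most $CNL^5/\ell$.

The first statement follows from Lemma 5, and the second from (12). For the third, (12), truncation and Markov's inequality show that a sum of $l\le6N$ of the $\gamma_x$ exceeds $lL^4$ with probability $O(L^{-1}\log N)$.

*Reduction.* Suppose $K'b=b_0$ on $\Lambda_{2L}(x)$, with $b$ and $b_0$ bounded by a fixed power of $1/k$. Regularity gives $b=K_x'^{-1}b_0+O(k^{10})$ on $\Lambda_L(x)$.

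By (2a), $j$ varies by $O(Lk^2)$ across this square. Equations (2c) and (2b) then give
$$b=-j_xK_x'^{-1}\mathcal C\mathbf 1+O(L^2k^2\gamma_x)\quad\text{on }\Lambda_L(x),\tag{13}$$
$$g(n_{x+1}-n_x)=r_xj_x+O(L^2k^2\gamma_x),\tag{14}$$
where now $r_x=w_1-(\mathcal C^*K_x'^{-1}\mathcal C\mathbf 1)_x=O(L\gamma_x)$. The total variations of $n$ and of $j/k$ are therefore at most $CL^{25}$ and $CL^{20}$.

Apply the same locality statement to $K_{B_i}'^{-1}P_{B_i}K\alpha$. In $\mathcal R_{B_i}$, the term belonging to $x$ equals $r_x+O(k^{10})$ unless $x$ is within $6L$ of an end. In that case it is $O(L\gamma_x)$. Hence
$$\sum_i\Big|\mathcal R_{B_i}-\sum_{x\in B_i}r_x\Big|\le CNL^6/\ell.\tag{15}$$

The $\mathcal R_{B_i}$ are independent. Decompose each of them by Lemma 6. With probability tending to one, all partial sums of the $\Xi_i$ are at most $\ell^C\sqrt N\log N$.

Let $\Psi_i=(n,j/k)$ at the left end of $B_i$, and set
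$$A_i=\begin{pmatrix}1&0\\h&1\end{pmatrix}\begin{pmatrix}1&X_i\\0&1\end{pmatrix},\qquad h=\frac{E\ell}{gk},\qquad X_i=\frac{k\tilde{\mathcal R}_i}{g}.$$
The partial sums of $\Psi_{i+1}-A_i\Psi_i$ have four sources:

- Equation (15) contributes $CL^{26}/\ell$.
- The difference $z-E$ contributes $CL^{20}/\ell$.
- The error in (14), together with freezing $n$ and $j$ within each $B_i$, contributes $k\ell^C$.
- The $\Xi_i$ contribute $k^{1/2}\ell^C$, after summation by parts.

For small $\varepsilon$ their total is at most $\theta=CL^{-134}$.

*The Cauchy chain.* Let $\zeta$ be the center of $X_i$ plus $i$ times its half-width. The sum of the $X_i$ is Cauchy with parameter $5N\zeta/\ell$, so its modulus exceeds $5N|\zeta|/\ell$ with probability $1/2$. The preceding estimates bound this sum by $CkNL^5$ with probability tending to one. Together with Lemma 6, this gives
$$|\zeta|\le CL^5|h|,\qquad\operatorname{Im}\zeta\ge|h|/L.$$
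In particular, $\sum\|A_i-1\|\le M:=L^{26}$ with probability tending to one.

Let $Z$ be the root of $Z^2-\zeta Z-\zeta/h=0$ in the upper half-plane. As $\zeta$ is smaller than $k\ell^C$, the root is close to $\sqrt{\zeta/h}$, so $|Z|\le L^3$ and $\operatorname{Im}Z\ge L^{-4}$. It satisfies $Z/(1+hZ)=Z-\zeta$. Taking imaginary parts gives
$$|1+hZ|^2=\frac{\operatorname{Im}Z}{\operatorname{Im}Z-\operatorname{Im}\zeta}\ge1+|h|L^{-4}.$$

For a real solution $Y_i=(Y_i^1,Y_i^2)$ with deterministic initial value, put $F_i=Y_i^1+ZY_i^2$. Then
$$cL^{-7}|Y_i|\le|F_i|\le CL^3|Y_i|,\qquad |Y_i^2/F_i|\le L^4,$$
and
$$F_{i+1}=(1+hZ)\big[F_i+(X_i-\zeta)Y_i^2\big].$$

Averaging a harmonic function over $X_i$ replaces $X_i$ by $\zeta$. Apply this to $\operatorname{Im}\omega/|Y_i^1+\omega Y_i^2|^2$ and to $\log|Y_i^1+\omega Y_i^2|$, at $\omega=X_i+Z-\zeta$. It follows that $|F_i|^{-2}$ is a supermartingale, and that $\log|F_i|-i\log|1+hZ|$ is a martingale.

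For small complex $a$,
$$\int\log^2|1+a(t-i)|\,\frac{dt}{1+t^2}\le C|a|,$$
as is seen by splitting the integral at $|at|=1/4$. Each martingale increment thus has variance at most $C|h|L^9$. Over $N/\ell$ steps, the drift of $\log|F|$ is at least $cL^{16}$ and its standard deviation is at most $CL^{29/2}$. By Chebyshev's inequality, $Y$ grows by more than $1/\theta$ across both $[-2N,-N]$ and $[2N,3N]$, with probability tending to one.

Large drops are excluded by Doob's inequality. After $|F|$ first reaches $2^l|F_0|$, the probability that it ever falls by a factor $L^{14}$ below that value is at most $L^{-28}$. Since $\sum\|A_i-1\|\le L^{26}$, only $l\le2L^{26}$ need be considered. Hence, with probability tending to one,
$$|Y_i|\le CL^{24}|Y_{i'}|\le M|Y_{i'}|\qquad\text{for all }i\le i'.$$

Lemma 4 now gives $|\Psi_i|\le CM^4\theta=CL^{-30}$ in the central block. By (2a), (13) and (14), passing to intermediate points and to $b$ on $\Lambda_L(x)$ costs at most a factor $CL^{25}$. On the rest of each slice, (3) makes $b$ exponentially small in $L$. Thus $\mathcal N\le CL^{-5}$ on $[0,N)$, and the block is good. This completes the proofs of Proposition 3 and Theorem 1. ∎

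**Conclusions.** With equal masses and anticorrelated disorder, the COM width does not saturate. For almost every interaction strength, Proposition 2 applies at the hopping, disorder and Gaussian pulse of Ref. [3], so the fitted $R_\infty$ is a finite-time quantity. It was suggested there that disorder drops out of the COM motion. This is exactly true for the $\eta$-pairing state, and the long-time law is decided by the states next to it in energy.

For narrow bands this law has been determined. Bounded resistance fluctuations give $R^2=T^{1+o(1)}$. Once the disorder can bring a pair stretched over two lattice spacings into resonance, the resistances acquire Cauchy tails and $R^2=T^{1/2+o(1)}$. In both regimes the pair size stays bounded, so the enhancement $R/\rho$ is unbounded. The second regime also shows that the exponent in Proposition 2 cannot be improved.

The upper bounds require small $J$, a spectrally narrow pulse, $W<u$ and $W\ne2u/7$. They are not claimed at the numerical parameters of Ref. [3].
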